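# A short proof of Yagisita's theorem on traveling waves for a nonlocal monostable equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mu$ be a probability measure with an exponential moment, and let $f$ be Lipschitz and monostable. Yagisita proved that $u_t=\mu*u-u+f(u)$ has a monotone traveling wave for every speed $c\ge c_*$, and no periodic traveling wave of average speed $c<c_*$. We give a short direct proof that uses two infima and one application of Helly's theorem. It needs no semiflow, comparison theorem, regularization or discretization of time.

## 1. The theorem and its background

Let $\mu$ be a Borel probability measure on $\mathbb R$. Let $f:\mathbb R\to\mathbb R$ be Lipschitz, with $f(0)=f(1)=0$ and $f>0$ on $(0,1)$. Consider

$$u_t=\mu*u-u+f(u),\qquad (\mu*v)(x)=\int v(x-y)\,d\mu(y).\tag{1}$$

By Fubini's theorem, convolution with $\mu$ is well defined on $L^\infty(\mathbb R)$. We use the following notions from [Y1].

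- A *solution* is a map $u\in C^1(\mathbb R;L^\infty(\mathbb R))$ satisfying (1).
- A *monotone wave of speed $c$* is a solution $\psi(x+ct)$, where $\psi$ is nondecreasing and left continuous, $\psi(-\infty)=0$ and $\psi(+\infty)=1$.
- A *periodic wave of average speed $c$* is a solution with $0\le u\le1$, $u\not\equiv1$ and $u(t,+\infty)=1$, such that $u(t+\tau,x)=u(t,x+c\tau)$ for some $\tau>0$ and all $t$.

Every monotone wave is a periodic wave. A periodic wave need not be monotone or continuous in $x$.

**Theorem 1.** *There is $c_*\in(-\infty,+\infty]$ with the following properties.*

*(i) For every real $c\ge c_*$ there is a monotone wave of speed $c$.*

*(ii) For $c<c_*$ there is no periodic wave of average speed $c$.*

*(iii) If $m(\lambda):=\int e^{-\lambda y}\,d\mu(y)$ is finite for some $\lambda>0$, then*

$$c_*\le\frac{m(\lambda)-1+\gamma}{\lambda}<\infty,\qquad\text{where }\gamma=\sup_{0<a\le1}\frac{f(a)}a .$$

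This contains the main result of [Y1], namely Theorems 14 and 15 there, which assume $\int e^{\lambda|y|}d\mu<\infty$. It also contains the later improvement to a one-sided moment [Y2, Theorem 1].

### Previous proofs

Schumacher [S] treated nonlinearities with $f(u)\le f'(0)u$, and Coville and Dupaigne [CD] treated symmetric kernels. Coville, Dávila and Martínez [CDM] allowed asymmetric continuous densities with a first moment, for $f\in C^1$ with $f'(1)<0$. Their proof uses ignition approximations, truncated domains and vanishing viscosity. For equations with finitely many shifts, Chen and Guo [CG1, CG2] use a truncated integral equation, and Al Haj and Monneau [AM] use viscosity solutions.

To my knowledge, the only existing approach that covers all $\mu$ and $f$ above, together with periodic waves, is Yagisita's semiflow method [Y1, Y2]. It builds on Weinberger's recursion [W, LWL] and was extended by Fang and Zhao [FZ]. The recent work of Bouin and Coville [BC] on Lévy measures takes Yagisita's theorem as an input.

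### What is new

The contribution is the proof. Yagisita turns a periodic wave into a supersolution of the time-$\tau$ map of (1). He must therefore construct and study the semiflow, solve a discrete-time problem, and return to continuous time.

We instead take the infimum of the periodic wave over a whole *space-time half-plane*. This gives a supersolution of the profile equation itself, so the entire theorem becomes a statement about one explicit integral operator. An elementary $L^1$ bound on that operator's dependence on $c$ then lets a single limit produce every wave, including those with $c=c_*$ or $c=0$.

| Ingredient of [Y1] | In the proof below |
|---|---|
| Comparison theorem, invariance of monotone functions, continuous dependence (Propositions 18, 13, 19) | Not needed |
| Continuity under a.e. convergence (Lemmas 8, 9, Proposition 10) | Dominated convergence |
| Weinberger's recursion (Proposition 2) | One infimum |
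| Subdivision of the period and return to continuous time (Theorems 3, 6, Lemma 12) | Not needed |
| Three compactness arguments (Proposition 2, Theorems 4, 6) | One |

Several ingredients are borrowed. The integral form of the profile equation is standard; see [WZ, CG1]. A vanishing obstacle followed by recentering comes from [W, LWL], and is combined with Helly's theorem in [Y1]. Taking the least supersolution is the classical device of Perron and of Knaster and Tarski [T], and is used for waves in [AM]. The two test functions in Step 1, and the fixed-time version of the infimum in Step 3, appear in [Y1].

No result from these papers is assumed. Section 2 is the complete proof. The appendix, which is not needed for Theorem 1, recovers the abstract theorems of [Y1] as well.

## 2. Proof of Theorem 1

### The operator

Let $L$ be a Lipschitz constant of $f$, and put $K=L+1$. Equation (1) reads

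$$u_t+Ku=Nu,\qquad Nv:=\mu*v+Lv+f(v).\tag{2}$$

The operator $N$ preserves order, because $a\mapsto La+f(a)$ is nondecreasing.

Let $M$ be the set of all nondecreasing functions $\mathbb R\to[0,1]$. We do not identify elements of $M$ that agree a.e. By Helly's theorem, every sequence in $M$ has a subsequence converging at every point to an element of $M$.

For $\phi\in M$, the function $N\phi$ is nondecreasing with values in $[0,K]$. For any $c\in\mathbb R$, define

$$T_c\phi(x)=\int_0^\infty e^{-Ks}\,(N\phi)(x-cs)\,ds .$$

This operator has four properties.

**(a)** $T_c$ maps $M$ into $M$, preserves order and commutes with translations.

**(b)** If $\phi_k\to\phi$ pointwise in $M$, then $T_c\phi_k\to T_c\phi$ pointwise.

**(c)** If $c\le c'$, then $T_{c'}\phi\le T_c\phi$ and $\|T_c\phi-T_{c'}\phi\|_{L^1(\mathbb R)}\le (c'-c)/K$.

**(d)** If $T_c\phi\le\phi$ a.e., then both limits $\phi(\pm\infty)$ lie in $\{0,1\}$.

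Property (a) is immediate, and (b) is dominated convergence. For (c), a nondecreasing $g:\mathbb R\to[0,K]$ satisfies $\int(g(x+h)-g(x))\,dx\le Kh$ for $h\ge0$. Apply this with $g=N\phi$ and $h=(c'-c)s$, and integrate against $e^{-Ks}ds$. For (d), let $a=\phi(\pm\infty)$. Dominated convergence gives $(T_c\phi)(\pm\infty)=a+f(a)/K$, so $f(a)\le0$.

Call $\phi\in M$ a *supersolution of $T_c$* if $T_c\phi\le\phi$ everywhere. Define

$$c_*=\inf\{c\in\mathbb R:\ T_c\text{ has a nonconstant supersolution}\},\qquad\inf\emptyset=+\infty .$$

By (d), a nonconstant supersolution has limits $0$ at $-\infty$ and $1$ at $+\infty$. Any element of $M$ with these limits has a translate that is *centered*, meaning at most $\frac12$ on $(-\infty,0)$ and at least $\frac12$ on $(0,\infty)$.

### Step 1. Bounds on $c_*$

Let $\chi=\frac12\mathbf 1_{(0,\infty)}$. If $T_c$ has a centered supersolution $\phi$, then $\chi\le\phi$, so $T_c\chi(-1)\le\phi(-1)\le\frac12$. But by dominated convergence,

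$$\lim_{c\to-\infty}T_c\chi(-1)=\tfrac12+f(\tfrac12)/K>\tfrac12 .$$

Hence $c_*>-\infty$.

For (iii), take $\phi(x)=\min\{1,e^{\lambda x}\}$ and $c=(m(\lambda)-1+\gamma)/\lambda$. Then $K+c\lambda=m(\lambda)+L+\gamma>0$ and $N\phi(x)\le(K+c\lambda)e^{\lambda x}$. Integrating gives $T_c\phi(x)\le e^{\lambda x}$. Also $T_c\phi\le1$, so $\phi$ is a supersolution and $c_*\le c$.

### Step 2. Waves exist for $c\ge c_*$

Fix a real $c\ge c_*$. For $0<\varepsilon<1$, put $T=T_{c+\varepsilon}$ and

$$\mathcal S=\{\phi\in M:\ T\phi\le\phi,\ \phi(0)\ge\varepsilon\},\qquad w(x)=\inf_{\phi\in\mathcal S}\phi(x).$$

By (c) and the definition of $c_*$, the operator $T$ has a nonconstant supersolution. A translate of it lies in $\mathcal S$, so $w(-\infty)=0$. Since $Tw\le T\phi\le\phi$ for every $\phi\in\mathcal S$, we have $w\in\mathcal S$. By (d), $w(+\infty)=1$.

The function $v=\max\{Tw,\ \varepsilon\mathbf 1_{[0,\infty)}\}$ satisfies $v\le w$, and therefore $Tv\le Tw\le v$. Thus $v\in\mathcal S$, which forces $w\le v\le Tw+\varepsilon$. We have shown

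$$0\le w-T_{c+\varepsilon}w\le\varepsilon.\tag{3}$$

For $\varepsilon=1/k$, $k\ge2$, let $\psi_k$ be a centered translate of $w$. By (3) and (c), on every bounded interval $J$,

$$\|\psi_k-T_c\psi_k\|_{L^1(J)}\le\frac{|J|+1/K}{k}.$$

By Helly's theorem, a subsequence converges pointwise to a centered $\psi\in M$. By (b) and dominated convergence,

$$\psi=T_c\psi\quad\text{a.e.}\tag{4}$$

Since $\psi$ is centered, (d) gives $\psi(-\infty)=0$ and $\psi(+\infty)=1$.

It remains to read (4) as equation (2). If $c=0$, it says $K\psi=N\psi$ a.e., so the left continuous version of $\psi$ is a stationary solution. If $c\ne0$, then

$$p(x):=T_c\psi(x)=\frac1c\int_{-(\operatorname{sgn}c)\infty}^{x}e^{-K(x-z)/c}\,N\psi(z)\,dz$$

is locally absolutely continuous and satisfies $cp'+Kp=N\psi$ a.e. In particular $p$ is Lipschitz. As $\psi$ is monotone and equals $p$ a.e., it equals $p$ everywhere. Then $N\psi$ is Lipschitz, so $\psi$ is $C^1$ with the bounded Lipschitz derivative $(N\psi-K\psi)/c$. Hence $t\mapsto\psi(\cdot+ct)$ is $C^1$ into $L^\infty$ and solves (2). This proves (i).

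### Step 3. Periodic waves have $c\ge c_*$

Let $u$ be a periodic wave of average speed $c$ and period $\tau$. Define $\phi\in M$ by

$$\phi(z)=\inf_{t\in\mathbb R}\ \operatorname*{ess\,inf}_{x>z-ct}u(t,x).$$

*The function $\phi$ is neither $0$ nor $1$ identically.* Since $u\not\equiv1$, we have $\phi\not\equiv1$. Choose $R$ with $u(0)\ge\frac12$ a.e. on $(R,\infty)$. Since $u_t+Ku\ge0$, we have $u(t)\ge\frac12e^{-K\tau}$ a.e. on $(R,\infty)$ for $0\le t\le\tau$. The inner infimum in the definition of $\phi$ is $\tau$-periodic in $t$, so $\phi(R+|c|\tau)\ge\frac12e^{-K\tau}>0$.

*The function $\phi$ is a supersolution of $T_c$.* Fix $t$ and $z$, and let $I=(z-ct,\infty)$. For every $s\ge0$ and $y\in\mathbb R$, the definition of $\phi$ gives

$$u(t-s,x-y)\ge\phi(z-cs-y)\quad\text{for a.e. }x\in I.$$

Integrate against $d\mu(y)$, using Fubini's theorem, and use the case $y=0$ for the local terms of $N$. We obtain, for each $s\ge0$,

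$$N[u(t-s)]\ge(N\phi)(z-cs)\quad\text{a.e. on }I.$$

By (2), $\frac{d}{ds}\big(e^{-Ks}u(t-s)\big)=-e^{-Ks}N[u(t-s)]$. Since $u$ is bounded, it follows that

$$u(t)=\int_0^\infty e^{-Ks}N[u(t-s)]\,ds\ \ge\ T_c\phi(z)\quad\text{a.e. on }I.$$

The integral is an improper Riemann integral in $L^\infty$, so it respects a.e. inequalities. Taking the essential infimum over $I$, and then the infimum over $t$, gives $\phi(z)\ge T_c\phi(z)$.

By (d), the only constant supersolutions are $0$ and $1$. So $\phi$ is a nonconstant supersolution, and $c\ge c_*$. This proves (ii) and completes the proof. $\blacksquare$

## 3. Two remarks

**Periodicity is barely used.** In Step 3, periodicity and the limit at $+\infty$ served only to show $\phi\not\equiv0$. We have therefore proved more: if $c<c_*$, a solution with $0\le u\le1$ that is bounded away from $0$ on some half-plane $\{x+ct>R\}$ is identically $1$.

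**Discontinuous standing waves.** Propositions 16 and 17 of [Y1] also follow. Suppose $\mu$ has a two-sided exponential moment and positive mean. Then $m(\lambda)<1$ for small $\lambda>0$, so (iii) gives $c_*<0$ when $\gamma$ is small, and a wave of speed $0$ exists.

As in [Y1], any monotone wave of speed $0$ satisfies $\psi-f(\psi)=\mu*\psi$ a.e., and the right side is nondecreasing. If $\psi$ is continuous, $a-f(a)$ must therefore be nondecreasing on $[0,1]$. So $\psi$ is discontinuous whenever $f\in C^1$ and $\max_{[0,1]}f'>1$.

## Appendix. The abstract theorems

Steps 1 and 2 also give Theorems 3, 4, 6 and 7 of [Y1]. No explicit operator is available in that setting, so the subdivision of time below follows Yagisita's argument.

Let $\mathcal M\subset M$ consist of the left continuous functions. Let $(Q^t)$ be a semigroup of maps of $\mathcal M$, with $Q^0$ the identity, indexed either by the integers $t\ge0$ or by the reals $t\ge0$. Assume that for each $t>0$:

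- $Q^t$ preserves order and commutes with translations;
- $Q^ta>a$ for constants $0<a<1$;
- $Q^t\phi_k\to Q^t\phi$ a.e. whenever $\phi_k\to\phi$ locally uniformly in $\mathcal M$.

In continuous time, assume also that $Q^{t_k}\phi\to\phi$ a.e. whenever $t_k\to0$. Put $S_c^t\phi=(Q^t\phi)(\cdot-ct)$.

**Theorem 2** (Yagisita). *There is $c_*\in(-\infty,+\infty]$ such that the following are equivalent for real $c$.*

*(A) $c\ge c_*$.*

*(B) $S_c^\tau\phi\le\phi$ for some $\tau>0$ and some $\phi\in\mathcal M\setminus\{0,1\}$.*

*(C) Some $\psi\in\mathcal M$ with $\psi(-\infty)=0$ and $\psi(+\infty)=1$ is fixed by every $S_c^t$.*

*Proof.* Fix $t>0$ and write $Q=Q^t$. We first show that $Q$ preserves a.e. convergence. Let $\phi_k\to\phi$ a.e. in $\mathcal M$, and let $h>0$. Monotonicity and a finite grid of convergence points of mesh less than $h$ give

$$\phi(x-h)-o(1)\le\phi_k(x)\le\phi(x+h)+o(1),$$

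uniformly on any bounded interval. So $\min\{\phi_k,\phi(\cdot-h)\}\to\phi(\cdot-h)$ and $\max\{\phi_k,\phi(\cdot+h)\}\to\phi(\cdot+h)$ locally uniformly. Hence

$$Q\phi(\cdot-h)\le\liminf_k Q\phi_k\le\limsup_k Q\phi_k\le Q\phi(\cdot+h)\quad\text{a.e.}$$

Letting $h=1/n\to0$ proves the claim. Applying it to $\phi(\cdot\pm k)$ gives $(Q\phi)(\pm\infty)=Q[\phi(\pm\infty)]$. Also $Q1=1$, since $Q1\ge Qa>a$ for all $0<a<1$.

Extend $Q$ to $M$ by passing to left continuous versions. Then $T_c:=S_c^t$ satisfies (a)–(d), with a.e. convergence in the conclusion of (b), and with $t$ in place of $1/K$ in (c). Step 2 up to (4) used nothing else. Thus, if $c_*(t)$ is the threshold for this family, $S_c^t$ has a centered fixed point in $\mathcal M$ for every real $c\ge c_*(t)$. By (d), its limits are $0$ and $1$. Step 1 gives $c_*(t)>-\infty$, because $T_c\chi(-1)\to Q[\frac12]>\frac12$ as $c\to-\infty$.

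Set $c_*=c_*(1)$. Then (C) implies (A), and (A) implies (B).

Assume (B). By (d), $\phi$ has limits $0$ and $1$. Whenever $\tau=nt$ with $n$ a positive integer and $t$ an admissible time, the function $\min_{0\le j<n}S_c^{jt}\phi$ has the same limits and is a supersolution of $S_c^t$. So $S_c^t$ has a centered fixed point. In discrete time, $t=1$ gives (C).

In continuous time, take centered fixed points for $t=\tau/k!$, and let $\psi$ be the left continuous version of a Helly limit. It is centered and fixed by $S_c^{r\tau}$ for every rational $r>0$, so its limits are $0$ and $1$. Given $t\ge0$, choose positive rationals $r_k$ with $r_k\tau\downarrow t$. Then

$$\psi=S_c^{r_k\tau-t}(S_c^t\psi)\longrightarrow S_c^t\psi\quad\text{in }L^1_{\rm loc},$$

by continuity in time, and because translating an element of $M$ by $h$ changes it by at most $|h|$ in $L^1$. Both $\psi$ and $S_c^t\psi$ are left continuous, so they are equal. This is (C). $\blacksquare$

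## References

[AM] M. Al Haj and R. Monneau, *Velocity diagram of traveling waves for discrete reaction-diffusion equations*, arXiv:2209.04637.

[BC] É. Bouin and J. Coville, *Travelling waves in nonlocal reaction-dispersion equations with diffuse Lévy measures*, arXiv:2503.20381.

[CG1] X. Chen and J.-S. Guo, *Existence and asymptotic stability of traveling waves of discrete quasilinear monostable equations*, J. Differential Equations 184 (2002), 549–569.

[CG2] X. Chen and J.-S. Guo, *Uniqueness and existence of traveling waves for discrete quasilinear monostable dynamics*, Math. Ann. 326 (2003), 123–146.

[CDM] J. Coville, J. Dávila and S. Martínez, *Nonlocal anisotropic dispersal with monostable nonlinearity*, J. Differential Equations 244 (2008), 3080–3118.

[CD] J. Coville and L. Dupaigne, *On a non-local equation arising in population dynamics*, Proc. Roy. Soc. Edinburgh A 137 (2007), 727–755.

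[FZ] J. Fang and X.-Q. Zhao, *Traveling waves for monotone semiflows with weak compactness*, SIAM J. Math. Anal. 46 (2014), 3678–3704.

[LWL] B. Li, H. F. Weinberger and M. A. Lewis, *Spreading speeds as slowest wave speeds for cooperative systems*, Math. Biosci. 196 (2005), 82–98.

[S] K. Schumacher, *Travelling-front solutions for integro-differential equations. I*, J. Reine Angew. Math. 316 (1980), 54–70.

[T] A. Tarski, *A lattice-theoretical fixpoint theorem and its applications*, Pacific J. Math. 5 (1955), 285–309.

[W] H. F. Weinberger, *Long-time behavior of a class of biological models*, SIAM J. Math. Anal. 13 (1982), 353–396.

[WZ] J. Wu and X. Zou, *Traveling wave fronts of reaction-diffusion systems with delay*, J. Dynam. Differential Equations 13 (2001), 651–687.

[Y1] H. Yagisita, *Existence of traveling wave solutions for a nonlocal monostable equation: an abstract approach*, arXiv:0807.3612.

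[Y2] H. Yagisita, *Existence and nonexistence of traveling waves for a nonlocal monostable equation*, Publ. Res. Inst. Math. Sci. 45 (2009), 925–953. Theorem numbering follows arXiv:0810.3317.
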